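\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{t:main}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
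\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Smooth blow-ups and cdh descent in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, a Nisnevich sheaf on smooth varieties which has
excision for blow-ups with smooth centers extends uniquely to a cdh
sheaf on all varieties. The proof rests on Hironaka's principalization
theorem. We prove the same statement over any perfect field, assuming
only local uniformization with normal crossings. No transfers or
homotopy invariance are needed, and the characteristic is not inverted.
The method is to remove the defect of a valuation by an existentially
closed extension.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $k$ be a perfect field, $\Sch$ the category of separated
$k$-schemes of finite type, and $\Sm\subset\Sch$ the full subcategory
of smooth ones. Call a presheaf $F$ of spaces, spectra or complexes on
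$\Sm$ \emph{excisive} if it is a Nisnevich sheaf and the square
\[ \xymatrix{ F(X)\ar[r]\ar[d] & F(\Bl_ZX)\ar[d] \\ F(Z)\ar[r] & F(E) } \]
is cartesian whenever $Z\subset X$ is a closed immersion in $\Sm$ with
exceptional divisor $E$. Examples are Hodge cohomology, crystalline
cohomology, algebraic $K$-theory, and the Nisnevich-local motivic
spectra of \cite{AHI}. In characteristic zero an excisive presheaf
extends uniquely to a cdh sheaf on $\Sch$, whose value on a singular
variety can be computed from any smooth cdh hypercover. This goes back
to Voevodsky \cite[\S4]{Voe}; see \cite[\S3]{CHSW} for spectra and
\cite{GN} for the related criterion of Guill\'en and Navarro Aznar.
Resolution of singularities enters the proof in two forms.
\begin{enumerate}
\item[(R1)] \emph{Weak resolution.} Every variety receives a proper
birational morphism from a smooth variety, on which a given proper
closed subset becomes a simple normal crossings (snc) divisor.
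\item[(R2)] \emph{Principalization.} Every proper birational morphism
onto a smooth variety is dominated by a composition of blow-ups with
smooth centers.
\end{enumerate}
In characteristic $p$ the extension theorem has been available only
with (R2) as a hypothesis. The purpose of this paper is to remove it.

We do keep a hypothesis, namely the following consequence of (R1) and
the valuative criterion of properness.
\begin{enumerate}
\item[(U)] Let $W\supset k$ be a valuation ring, $A\subset W$ a finitely
generated $k$-subalgebra, and $0\ne\pi\in A$. Then there is a smooth
$k$-algebra $R$ with $A\subset R\subset W$ on which the zero locus of
$\pi$ is an snc divisor.
\end{enumerate}
Perry and Schreieder \cite{PS} have sketched a proof that resolutions
exist when $p$ is large compared with the dimension. They also report
that a proof for all $p$ has been released as an anonymous Lean
project. We need (U) in all dimensions, and we have not checked that
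project or whether it includes the normal crossings condition. So
\emph{our main theorem is conditional on} (U), \emph{which we do not
prove}. As for (R2), it is known in dimension at most three \cite{CP}.
It is claimed in general in the preprint \cite{Tian}, which we neither
use nor have verified.

\begin{mainthm}
Assume {\rm(U)}, and consider presheaves with values in any
$\infty$-category with small limits. Restriction is an equivalence from
cdh sheaves on $\Sch$ to excisive presheaves on $\Sm$. Its inverse is
right Kan extension.
\end{mainthm}

Some uniformization hypothesis is necessary; see Remark \ref{r:nec}.
The descent theorems in characteristic $p$ that avoid resolution all
use more structure on $F$. Cisinski \cite{Cis} treats $\A^1$-invariant
$\PP^1$-spectra, Kelly \cite{Kel} uses traces and inverts $p$, Khan
\cite{Khan} starts from a presheaf defined on all derived schemes, and
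Elmanto and Morrow \cite{EM} treat motivic cohomology.

The difficulty is that an excisive presheaf sees only smooth centers,
and these are not stable under base change. A resolution as in (R1)
therefore gives no direct information about $F$. Our substitute for
(R2) is Theorem \ref{t:line}. It says that an ideal on a relative affine
line can be principalized by blow-ups with smooth centers, after
replacing the base by a smooth scheme through which a given henselian
valuation factors. The new base may have larger dimension, which does
no harm in a descent argument.

The centers come from key polynomials, as in MacLane's theory
\cite{Mac} and its use for regular models of the line over a discrete
valuation ring \cite{OW}. Over a general valuation ring the known
obstacle to this approach is the defect \cite{CuM,SS}: an algebraic
element may have no best approximation of lower degree. In section two
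we show, unconditionally, that best approximations exist after an
existentially closed extension of valued fields. Section three
constructs the blow-ups over the larger field and specializes them to
the original one. In section four we deduce the main theorem by
induction on dimension.

\section{BEST APPROXIMATIONS IN VALUED FIELDS}

\subsection{Mild extensions}

Valuations are written additively and have arbitrary rank. If $(K,v)$
is henselian, we also write $v$ for the unique extension to $\bar K$.
Recall that $K$ is \emph{existentially closed} in a valued extension
$L$ if every finite system of polynomial equations, inequations and
valuation inequalities over $K$ that has a solution in $L$ has one in
$K$. This holds whenever $L$ embeds over $K$ in an elementary extension
of $K$.

\begin{defn}
An extension $L/K$ of henselian valued fields is \emph{mild} if $K$ is
existentially closed in $L$ and $vK$ is cofinal in $vL$.
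\end{defn}

Mild extensions are stable under composition, including transfinite
composition. An irreducible polynomial over $K$ stays irreducible over a
mild extension $L$. Hence if $w\in\bar K$ has minimal polynomial $h$,
then
\[ \deg(h)\,v(g(w))=v(\Res(h,g)) \qquad (g\in L[x]). \]
Inequalities between such values are therefore quantifier-free
conditions on the coefficients of $g$. If one holds for all choices of
coefficients in $K$, it holds for all choices in $L$. We call this
\emph{transfer}. It applies equally to elementary extensions.

\subsection{Nested balls}

The first case of the next lemma is Kaplansky's construction of
transcendental pseudo-limits \cite{Kap1}.

\begin{lem}\label{l:balls}
Let $K$ be henselian and $\Gamma=v(\bar K^\times)$. Let
\[ B_i=\{y\in\bar K: v(y-a_i)\ge\gamma_i\},\qquad a_i\in K,\
\gamma_i\in\Gamma, \]
be a chain of balls with no common point in $K$, and suppose the
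$\gamma_i$ are bounded above in $\Gamma$. Then one of the following
holds.
\begin{enumerate}
\item $K$ has a proper mild extension which is immediate.
\item There are $w\in\bigcap_i B_i$, a mild extension $L/K$ and
$\eta\in L$ such that $v(y-w)\le v(\eta-w)$ for all $y\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an elementary extension $K^*$ and $\eta\in K^*$ with
$v(\eta-a_i)\ge\gamma_i$ for all $i$. Then $\eta\notin K$. Let
$L\subset K^*$ be the henselization of $K(\eta)$, so that $K$ is
existentially closed in $L$. Put $\Omega=\bigcap_iB_i$.

Suppose $\Omega$ is empty. For $0\ne g\in K[x]$ some $B_i$ contains no
root of $g$, and then $v(g(\eta)/g(a_i)-1)>0$. So $L/K$ is immediate
and (1) holds.

Otherwise choose $w\in\Omega$ and put $\gamma=v(\eta-w)$, so that
$\gamma\ge\gamma_i$ for all $i$. Let $\beta\in\Gamma$ be an upper bound
for the $\gamma_i$. Each $y\in K$ lies outside some $B_i$, so
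$v(y-w)<\beta$. By transfer $\gamma<\beta$. It follows that
$\gamma\notin\Gamma$, and that $\gamma$ lies between two elements of
$vK$. It also follows that for $w'\in\bar K$ we have
\[ v(\eta-w')=\gamma\ \text{ if } w'\in\Omega, \qquad
v(\eta-w')=v(w-w')\in\Gamma\ \text{ if } w'\notin\Omega. \]

The set $\Omega$ is stable under $\Aut(\bar K/K)$, so an irreducible
$g\in K[x]$ has all or none of its roots in $\Omega$. In the first case
$\deg g$ is zero in the residue field, for otherwise the mean of the
roots would lie in $\Omega\cap K$. Thus the residue characteristic is a
prime $p$, and
\[ vL=vK(\eta)\subset\Gamma+p\Z\gamma. \]
In particular $L/K$ is mild. Since $\Gamma$ is divisible and
$\gamma\notin\Gamma$, we also get $\gamma\notin vL$. If $y\in L$
satisfied $v(y-w)>\gamma$, then $v(y-\eta)=\gamma$ would lie in $vL$.
This proves (2).
\end{proof}

\subsection{Existence of best approximations}

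\begin{defn}
Let $K$ be henselian and $z\in\bar K$. A monic $\phi\in K[x]$ of degree
$\delta<[K(z):K]$ is \emph{optimal} for $z$ if
$v(\phi(z))\ge v(\psi(z))$ for all monic $\psi\in K[x]$ of degree
$\delta$. We say $z$ \emph{has best approximations} over $K$ if there is
an optimal polynomial of each degree $\delta<[K(z):K]$.
\end{defn}

By transfer, an optimal polynomial stays optimal over a mild extension.

\begin{prop}\label{p:best}
Let $K$ be henselian and let $z\in\bar K$ be separable over $K$. Then
$z$ has best approximations over some mild extension of $K$.
\end{prop}

\begin{proof}
We may replace $K$ by a mild extension at any point. Suppose
$\phi_0=1,\phi_1,\dots,\phi_{\delta-1}$ are optimal, with
$\deg\phi_i=i$ and $\delta<[K(z):K]$. We construct $\phi_\delta$.

Put $e_i=\phi_i(z)$. For $y_i\in K$, optimality gives
$v(\sum_{i\le j}y_ie_i)\le v(y_je_j)$. By induction on $j$,
\begin{equation}\label{e:orth}
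v\Big(\sum_{i<\delta} y_ie_i\Big)=\min_i v(y_ie_i).
\end{equation}
We have to maximize the function
\[ \lambda(y)=v\Big(z^\delta-\sum_{i<\delta} y_ie_i\Big),
\qquad y\in K^\delta. \]
It is bounded above. Indeed, by separability there is $b\in K(z)$ with
$\Tr(bz^\delta)=1$ and $\Tr(bz^j)=0$ for $j<\delta$. The trace does not
decrease $v$, so $\lambda(y)\le-v(b)$.

For each $i$ consider the balls
\[ B_{i,y}=\{a\in\bar K: v(a-y_i)\ge\lambda(y)-v(e_i)\},
\qquad y\in K^\delta. \]
By \eqref{e:orth} we have
$v(y_i-y_i')+v(e_i)\ge\min(\lambda(y),\lambda(y'))$, so they form a
chain. Call $i$ \emph{settled} if they have a common point $c_i\in K$.
By transfer, a settled index stays settled over any mild extension, with
the same $c_i$.

We claim that any given $i$ is settled over some mild extension. The
immediate extensions of $K$ have bounded cardinality \cite{Krull}. By
transfinite recursion we may therefore assume that $K$ has no proper
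immediate mild extension. If $i$ is still not settled, Lemma
\ref{l:balls} gives $w$, $L$ and $\eta$ as in its case (2). The
inequality $v(y_i-w)\ge\lambda(y)-v(e_i)$ holds for $y\in K^\delta$,
hence for $y\in L^\delta$. For such $y$,
\[ v(y_i-\eta)\ge\min\big(v(y_i-w),v(\eta-w)\big)=v(y_i-w)
\ge\lambda(y)-v(e_i). \]
So $i$ is settled over $L$, with $c_i=\eta$.

After $\delta$ such steps every index is settled. Then
$v(\sum(y_i-c_i)e_i)\ge\lambda(y)$, and hence
$\lambda(c)\ge\lambda(y)$, for all $y$. So
$\phi_\delta=x^\delta-\sum c_i\phi_i$ is optimal.
\end{proof}

\section{PRINCIPALIZATION ON A RELATIVE LINE}

\subsection{Admissible blow-ups}

From now on we assume (U). Zero loci carry their reduced structure.

\begin{defn}
Let $X$ be a regular scheme and $\pi$ a function on $X$ whose zero locus
$\Delta$ is an snc divisor. A blow-up of $X$ is \emph{admissible} if its
center is regular, lies in $\Delta$, and has simple normal crossings
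with $\Delta$. The zero locus of $\pi$ on the blow-up is again snc. We
also call a finite composition of such blow-ups admissible.
\end{defn}

\begin{thm}\label{t:line}
Let $V\supset k$ be a henselian valuation ring, and $\pi\in V$ a
nonzero nonunit such that $V[1/\pi]$ is a field. Let $A\subset V$ be a
finitely generated $k$-subalgebra containing $\pi$, and $J\subset A[x]$
an ideal containing a power of $\pi$. Then there are
\begin{enumerate}
\item a factorization $A\to R\to V$, with $R$ a smooth $k$-algebra on
which the zero locus of $\pi$ is an snc divisor, and
\item an admissible morphism $Y\to\A^1_R$ such that $J\cO_Y$ is
invertible.
\end{enumerate}
\end{thm}

The map $R\to V$ need not be injective, and the centers are smooth over
$k$ but usually not over their images in $\Spec R$.

Until \S\ref{s:proof} we fix a henselian valuation ring $W\supset k$
with fraction field $L=W[1/\pi]$, where $\pi$ is a nonunit. Let
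$\bar W$ be the valuation ring of $\bar L$, with maximal ideal
$\bar\fm$ and residue field $\bar\kappa$. Note that $\bar W$ is integral
over $W$.

\subsection{Cells}

An \emph{open disc} is a set $D=\{y\in\bar L:v(y-z)>\gamma\}$ with
$z\in\bar L$ and $\gamma\in v(\bar L^\times)$. If a polynomial $h$ has
no root in $D$, then
\begin{equation}\label{e:const}
h(y)/h(y')\in1+\bar\fm\qquad(y,y'\in D).
\end{equation}

The letter $\Phi$ will denote a finite set of monic irreducible
polynomials in $L[x]$ with $x\in\Phi$. By a root of $\Phi$ we mean a
root of one of its members.

\begin{defn}
A \emph{cell} of $\Phi$ is a maximal open disc containing no root of
$\Phi$. Thus the cell containing $z$ has $\gamma=\max_w v(z-w)$, where
$w$ runs over the roots of $\Phi$. The \emph{degree} of a cell is the
least degree over $L$ of its elements. A monic irreducible polynomial
is \emph{adjacent} to $\Phi$ if it has a root in some cell and has the
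same degree as that cell.
\end{defn}

\begin{lem}\label{l:chain}
Suppose $z\in\bar L$ has best approximations over $L$. Starting from
any $\Phi$ and adjoining finitely many adjacent polynomials, one at a
time, we can reach a set that contains the minimal polynomial of $z$.
\end{lem}

\begin{proof}
We may assume that $z$ lies in a cell $D$, of degree $\delta$. If
$\delta=[L(z):L]$, the minimal polynomial of $z$ is adjacent to $\Phi$.
Otherwise let $\phi$ be optimal of degree $\delta$.

Let $D'\subset D$ be an open disc containing $z$ and an element $w$ of
degree $\delta$. We claim that $\phi$ has a root in $D'$. Suppose not,
and let $\psi$ be the minimal polynomial of $w$. Then $h=\phi-\psi$ is
nonzero of degree less than $\delta$, so it has no root in $D$. Since
$h(w)=\phi(w)$, \eqref{e:const} gives $h(z)/\phi(z)\in1+\bar\fm$. Hence
$v(\psi(z))>v(\phi(z))$, contradicting optimality.

Taking $D'=D$ shows that $\phi$ has a root in $D$. So $\phi$ is
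irreducible and adjacent to $\Phi$. The cell of $\Phi\cup\{\phi\}$
containing $z$ lies in $D$, and by the claim its degree exceeds
$\delta$. Now repeat.
\end{proof}

\subsection{Monomial models}

A \emph{stage} is the localization, at the center of $W$, of a smooth
$k$-subalgebra of $W$ that contains $\pi$ and on which the zero locus of
$\pi$ is snc. By (U) the stages form a directed set with union $W$. The
phrase ``for large $R$'' means for all stages $R$ containing some fixed
stage. Every element of $L^\times$ is a unit of $R[1/\pi]$ for large
$R$.

Fix $\Phi$. For large $R$ we have an open subscheme
\[ U_\Phi=\Spec R[1/\pi][x,\,1/\phi:\phi\in\Phi]\subset\PP^1_R. \]
Its invertible functions are called \emph{monomials}. They lie in the
group $G_\Phi\subset L(x)^\times$ generated by $L^\times$ and $\Phi$,
and each element of $G_\Phi$ is a monomial for large $R$.

A \emph{monomial model} is a normal integral scheme $Y$ with a proper
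morphism to $\PP^1_R$ which is an isomorphism over $U_\Phi$, such that
$Y$ is locally an open subscheme of the normalization of
$\Spec R[g_1,\dots,g_m]$ for some monomials $g_i$. Its \emph{boundary}
is $Y\setminus U_\Phi$. For example, let $M\subset G_\Phi$ be finite.
For large $R$, the normalization $Y_M(R)$ of the closure of the graph of
$U_\Phi\to(\PP^1)^M$ in $\PP^1_R\times(\PP^1)^M$ is a monomial model.

We use Kato's log regular schemes \cite{Kato}. Let $(O,\fm)$ be a
noetherian normal local ring and $U\subset\Spec O$ a dense open subset.
We call $(O,U)$ \emph{log regular} if $\Spec O$ has a fine saturated log
regular structure whose locus of triviality is $U$. The monoid at the
closed point is then $O\cap\cO(U)^\times$ \cite[11.6]{Kato}. Write $I$
for the ideal generated by its nonunits. The ring $O/I$ is regular. Call
$T\in O$ \emph{transversal} if $T\in\fm$ and $T\notin\fm^2+I$.

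\begin{lem}\label{l:toric}
Let $(O,U)$ be log regular.
\begin{enumerate}
\item Let $g_1,\dots,g_m\in\cO(U)^\times$, and let $O'$ be a
localization of the normalization of $O[g_1,\dots,g_m]$ at a prime over
$\fm$. Then $O'$ is log regular for the preimage of $U$, and transversal
elements of $O$ are transversal in $O'$.
\item If $T$ is transversal, then $(O,U\setminus\{T=0\})$ is log regular.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a chart $P\to O$ with $P=(O\cap\cO(U)^\times)/O^\times$. Let
$Q\subset P^{\rm gp}$ be the saturation of the monoid generated by $P$
and the classes of the $g_i$. Then $O\otimes_{\Z[P]}\Z[Q]$ is log
regular and hence normal \cite[8.2, 4.1]{Kato}, so it is the
normalization in (1). If $Q_0\subset Q$ is the face of elements
invertible in $O'$, then $O'/I'$ is a localization of the Laurent
polynomial ring $(O/I)[Q_0^{\rm gp}]$. This gives (1).

For (2), use the chart $P\oplus\mathbb N\to O$ that sends the new
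generator to $T$. The ring $O/(I,T)$ is regular of dimension
$\dim O/I-1$, so the definition \cite[2.1]{Kato} is satisfied.
\end{proof}

\begin{defn}\label{d:res}
$\Phi$ is \emph{resolved} if the following two conditions hold.
\begin{enumerate}
\item[(a)] For large $R$ there is an admissible $Y\to\PP^1_R$ which is a
monomial model, and whose boundary is an snc divisor with components
locally defined by monomials.
\item[(b)] There is a finite $M\subset G_\Phi$ such that, for large $R$,
the pair $(Y_M(R),U_\Phi)$ is log regular at every closed point.
\end{enumerate}
\end{defn}

The set $\{x\}$ is resolved, with $Y=\PP^1_R$ and $M=\emptyset$. By
Lemma \ref{l:toric}(1), condition (b) persists when $M$ is enlarged.

\begin{rem}\label{r:strata}
For large $R$ the resultants of distinct members of $\Phi$ are units in
$R[1/\pi]$. So on a model $Y$ as in (a), distinct boundary components
meet only where $\pi=0$. Blowing up an intersection of two or more
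boundary components is therefore admissible, and it preserves (a).
Finitely many such blow-ups make any given fractional ideal generated by
finitely many monomials invertible \cite{Gow}. In particular we can
arrange that finitely many given monomials define morphisms
$Y\to\PP^1$.
\end{rem}

\subsection{Adjoining an adjacent polynomial}

\begin{prop}\label{p:adjoin}
If $\Phi$ is resolved and $\phi$ is adjacent to $\Phi$, then
$\Phi\cup\{\phi\}$ is resolved.
\end{prop}

\begin{proof}
Let $z$ be a root of $\phi$ in a cell $D$ of degree $\deg\phi$. Write
$D=z+c\bar\fm$ with $c\in\bar L^\times$, and put
\[ t=(x-z)/c,\qquad O_D=\bar W[t]_{(\bar\fm,t)},\qquad S=O_D\cap L(x). \]
Let $\nu$ be the Gauss valuation of $\bar L(t)$, and
$\rho:O_D\to\bar\kappa[t]_{(t)}$ the reduction map. The normal ring
$O_D$ consists of the rational functions $f$ with $\nu(f)\ge0$ and no
pole in $D$. If $\rho(f)\ne0$, its order at $t=0$ is the number of zeros
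of $f$ in $D$, counted with multiplicity. Every element of $G_\Phi$ is a
constant times a unit of $O_D$. Until Step 6, monomials and models refer
to $\Phi$.

\emph{Step 1: if $n$ is the number of zeros of $\phi$ in $D$, then
$\rho$ maps the nonunits of $S$ into $(t^n)$.} The conjugates of $D$
under $\Aut(\bar L/L)$ are finitely many disjoint discs, say $N$ of
them. An irreducible $\psi\in L[x]$ with a zero in $D$ has exactly
$\deg(\psi)/N$ zeros there, and $\deg\psi\ge\deg\phi$. So an element of
$S$ with a zero in $D$ has at least $n$ of them. A nonunit without zeros
in $D$ is killed by $\rho$.

\emph{Step 2: $O_D$ dominates a local ring $\cO_{Y,y_D}$ of every
monomial model $Y$.} Choose a valuation ring of $\bar L(x)$ dominating
$O_D$, and let $y_D$ be its center on $Y$. Near $y_D$ the model is open
in the normalization of some $\Spec R[g_1,\dots,g_m]$. The monomials
$g_i$ lie in the valuation ring. Being constants times units of $O_D$,
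they lie in $O_D$. The claim follows because $O_D$ is normal.

\emph{Step 3: there is $u\in G_\Phi$ with the following property. Given
$f\in S$, for large $R$ we have $f\in\cO_{Y,y_D}$ for every monomial
model $Y$ on which $u$ defines a morphism to $\PP^1$.}

Some $\psi\in\Phi$ has a root $w$ with $v(w-z)=v(c)$. Choose $e>0$ and
$a\in L^\times$ such that $u=\psi^e/a$ has $\nu(u)=0$. Then $u$ is a
unit of $O_D$. Moreover $u=q(t)$ for a polynomial $q$ over $\bar W$ with
nonconstant reduction.

Let $C$ and $\bar C$ be the integral closures of $W[u]$ in $L(x)$ and in
$\bar L(x)$. Both lie in $O_D$. Let $\fp\subset C$ and
$\fq\subset\bar C$ be the primes under its maximal ideal. The equation
$q(t)-u=0$ for $t$ has coefficients in $\bar C_\fq$, and one of them is
a unit. Over a normal local domain, such an equation forces $t$ or $1/t$
to lie in the ring \cite[Theorem 67]{Kap2}. As $1/t\notin O_D$, we get
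$t\in\bar C_\fq$, and hence $\bar C_\fq=O_D$.

The primes of $\bar C$ over $\fp$ are conjugate. So every valuation ring
of $L(x)$ dominating $C_\fp$ has an extension to $\bar L(x)$ dominating
$\bar C_\fq$, and therefore contains $S$. Since $C_\fp$ is the
intersection of these valuation rings, $S=C_\fp$.

Now write $f=f_1/f_2$ with $f_i\in C$ and $f_2\notin\fp$. For large $R$
the $f_i$ lie in $\Frac(R)(x)$ and are integral over $R[u]$. The normal
ring $\cO_{Y,y_D}$ contains $u$ or $1/u$, and then both, because $O_D$
dominates it. So it contains $f_1$ and $f_2$, and $f_2$ is a unit in it.

\emph{Step 4: there is $g\in G_\Phi$ with $\nu(g)=\nu(\phi)$.} Choose
$l>0$ and $b\in L^\times$ with $\nu(\phi^l/b)=0$, so that
$\phi^l/b\in S$. Take $R$ large and $Y$ as in (a), with $u$ defining a
morphism to $\PP^1$. By Step 3, $\phi^l/b$ lies in the regular local
ring $\cO_{Y,y_D}$. Write $\phi=gT$, where $g$ is a monomial and
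$T\in\cO_{Y,y_D}$ vanishes on no boundary component. Comparing orders
along the boundary in
\[ \phi^l/b=(g^l/b)\,T^l \]
shows that $g^l/b\in\cO_{Y,y_D}$. Since $\nu\ge0$ on this ring,
$\nu(T)=0$.

We fix $g$ and $T=\phi/g\in S$ from now on, and let $R$ vary again. Note
that $\rho(T)$ has order exactly $n$.

\emph{Step 5: transversality.} Take $M$ as in (b), enlarged to contain
$x$ and $u$. Let $H\subset Y_M(R)$ be the closure of the divisor
$\{\phi=0\}\subset U_\Phi$. We claim that for large $R$, the point $y_D$
is the only closed point of $H$, and $T$ is transversal there.

For each $h\in M$, one of $h(z)^{\pm1}$ lies in $\bar W$, so it is
integral over $R$ for large $R$. Hence the image of $H$ in
$\PP^1_R\times(\PP^1)^M$ is finite over $R$, and so is $H$. Thus $H$ is
covered by the spectrum of the normalization $\tilde R$ of $R$ in
$\Frac(R)(z)$. By the conjugacy of primes over the normal ring $R$,
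every maximal ideal of $\tilde R$ is the preimage of $\bar\fm$ under an
$R$-embedding $\tilde R\to\bar W$. Such embeddings correspond to the
roots of $\phi$. These roots are conjugate under $\Aut(\bar L/L)$, which
preserves $\bar\fm$. So $\tilde R$ is local, and the closed point of $H$
is the specialization of the $\bar W$-point $x=z$. This $\bar W$-point
factors through $\Spec O_D$, so its specialization is $y_D$.

Let $(O,\fm)$ be the local ring of $Y_M(R)$ at $y_D$. It is log regular
by (b), and $T\in\fm$ for large $R$ by Step 3. Suppose $f\in\fm$ is
invertible on $U_\Phi\cap\Spec O$. Each point of $D$ gives an
$\bar L$-point of $U_\Phi\cap\Spec O$, so $f$ has no zero in $D$. Hence
$\rho(f)=0$. Together with Step 1 this gives
\[ \rho(\fm^2+I)\subset(t^{2n}). \]
As $\rho(T)$ has order $n\ge1$, the element $T$ is transversal.

\emph{Step 6: conclusion.} By Step 5 and Lemma \ref{l:toric}(2), the
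pair $(Y_M(R),U_{\Phi\cup\{\phi\}})$ is log regular at $y_D$. The other
closed points do not lie on $H$, so nothing changes there. This is (b)
for $\Phi\cup\{\phi\}$.

For (a), take $R$ large and $Y$ as in (a) for $\Phi$. By Remark
\ref{r:strata} we may assume that $Y$ dominates $Y_M(R)$. Let $H'$ be
the closure in $Y$ of $\{\phi=0\}\subset U_\Phi$. Every closed point
$y'$ of $H'$ lies over $y_D$, so $T$ is transversal at $y'$ by Lemma
\ref{l:toric}(1). This means that $T$ and the equations of the boundary
components through $y'$ are part of a regular system of parameters. So
the union of $H'$ with the boundary is snc, and $H'$ is defined near
each of its points by $T$. Since $T$ is a monomial for
$\Phi\cup\{\phi\}$, this is (a).
\end{proof}

\subsection{Proof of Theorem \ref{t:line}}\label{s:proof}

Put $K=V[1/\pi]$ and write $J=(\pi^N,f_1,\dots,f_r)$. Since $V$ is
infinite, we can add elements of $\pi^NV[x]$ to the $f_i$ to make each
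of them nonzero and separable. We enlarge $A$ to contain the new
coefficients.

Apply Proposition \ref{p:best} successively to a root of each
irreducible factor of $f_1\cdots f_r$. We get a mild extension $L/K$
over which all these roots have best approximations. Its valuation ring
$W$ satisfies $L=W[1/\pi]$, because $vK$ is cofinal in $vL$. By Lemma
\ref{l:chain} and Proposition \ref{p:adjoin}, there is a resolved set
$\Phi$ containing the monic irreducible factors of the $f_i$.

Take a large stage $R'\supset A$ of $W$. Then $\pi^N,f_1,\dots,f_r$ are
monomials. By Remark \ref{r:strata} there is an admissible
$Y'\to\PP^1_{R'}$ on which they generate an invertible fractional ideal.
As $k$ is perfect, the regular schemes in this construction are
essentially smooth. They are proper over $R'$, so the construction
spreads out to a smooth $k$-algebra $R$ with $A\subset R\subset R'$, of
which $R'$ is a localization. Restricting to $\A^1_R$ gives the required
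morphism $Y\to\A^1_R$.

It remains to map $R$ to $V$. An $A$-algebra map $R\to V$ is a solution,
by elements of nonnegative value, of finitely many polynomial equations
over $A$. The inclusion $R\subset W$ is such a solution in $L$. Since
$K$ is existentially closed in $L$, there is one in $K$. \qed

\section{CDH DESCENT}

\subsection{Excisive presheaves on singular schemes}

For $B\in\Sm$, let $\Sm/B$ be the category of smooth $k$-schemes with an
arbitrary morphism to $B$. Excisive presheaves on $\Sm/B$ are defined as
in the introduction. Presheaves take values in spaces unless we say
otherwise.

Let $F$ be excisive on $\Sm/B$. We extend it to $\Sch/B$ by right Kan
extension. Thus $F(T)=\Map(h_T,F)$, where $h_T$ is the sheaf on $\Sm/B$
of maps to $T$. We then extend it to all quasi-compact separated
$B$-schemes, by requiring it to turn cofiltered limits with affine
transition maps into colimits. We write $F(A)$ for $F(\Spec A)$.

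\begin{lem}\label{l:kan}
The extension is a Nisnevich sheaf, and $F(T)\simeq F(T_{\rm red})$. If
$T\in\Sch/B$ is the union of closed subschemes $T_1$ and $T_2$, then
\[ F(T)\simeq F(T_1)\times_{F(T_1\cap T_2)}F(T_2). \]
\end{lem}

\begin{proof}
By passage to the limit it suffices to treat schemes of finite type. A
Nisnevich square over $T$ pulls back along any map from a smooth scheme
to a Nisnevich square in $\Sm/B$. Since colimits of sheaves are
universal, it gives a pushout square of sheaves on $\Sm/B$. A connected
smooth scheme is integral. So $h_T=h_{T_{\rm red}}$, and $h_T$ is the
union of the subsheaves $h_{T_1}$ and $h_{T_2}$.
\end{proof}

The next lemma is also in \cite[\S2]{AHI}.

\begin{lem}\label{l:adm}
Let $X\in\Sm/B$, let $\pi$ be a function on $X$ with snc zero locus
$\Delta$, and let $f:Y\to X$ be admissible. Then
\[ F(X)\simeq F(Y)\times_{F(f^{-1}\Delta)}F(\Delta). \]
\end{lem}

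\begin{proof}
We may assume that $f$ is a single blow-up, with center
$Z\subset\Delta$. Consider the closed subsets $T\subset X$ for which
\begin{equation}\label{e:exc}
F(T)\simeq F(f^{-1}T)\times_{F(f^{-1}(T\cap Z))}F(T\cap Z).
\end{equation}
If $T$ is an intersection of components of $\Delta$, then $T$ and
$T\cap Z$ are smooth. Moreover $f^{-1}T$ is the union of
$\Bl_{T\cap Z}T$ and $f^{-1}(T\cap Z)$, which meet in the exceptional
divisor of the former. So \eqref{e:exc} holds by excision and Lemma
\ref{l:kan}. By Lemma \ref{l:kan} and induction, it holds for finite
unions of such intersections. In particular it holds for $T=\Delta$. It
also holds for $T=X$, and comparing these two cases proves the lemma.
\end{proof}

\subsection{Reduction to valuation rings}

Call $F$ \emph{pointwise contractible} if $F(V)$ is contractible for
every henselian valuation ring $V$ over $B$.

We use the following result of Clausen and Mathew \cite[\S3]{CM}. A sheaf
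of spaces with contractible stalks is contractible, both on a spectral
space of finite Krull dimension and on the small Nisnevich site of a
quasi-compact quasi-separated scheme of finite Krull dimension.

\begin{lem}\label{l:val}
Let $F$ be excisive and pointwise contractible. If a quasi-compact
separated $B$-scheme $T$ is \'etale over a valuation ring containing
$k$, then $F(T)$ is contractible.
\end{lem}

\begin{proof}
By passage to the limit we may assume that the valuation ring has finite
rank. The Nisnevich local rings of $T$ are henselian valuation rings, so
the result just quoted applies.
\end{proof}

\begin{prop}\label{p:key}
Let $B\in\Sm$ be affine, and let $F$ be excisive and pointwise
contractible on $\Sm/\A^1_B$. Then $F(V[x])$ is contractible for every
henselian valuation ring $V$ over $B$.
\end{prop}

\begin{proof}
Since $V$ is a filtered union of henselian valuation rings of finite
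rank, we may assume that its rank is finite, and argue by induction on
the rank. If $V$ is a field, the local rings of $V[x]$ are valuation
rings, and we conclude by Lemma \ref{l:val} and Zariski descent.

Otherwise let $\fp\subset V$ be the prime of height one, and choose
$0\ne\pi\in\fp$. Then $K=V[1/\pi]$ is a field. Write $T_0$ for the zero
locus of $\pi$ on a scheme $T$, and put $X=\A^1_V$. By induction
$F(X_0)=F((V/\fp)[x])$ is contractible.

Let $J$ run over the finitely generated ideals of $V[x]$ that contain a
power of $\pi$, and let $X_J$ be the blow-up of $J$. Since $K[x]$ is a
principal ideal domain, every nonzero finitely generated ideal of $V[x]$
is such a $J$ times a principal fractional ideal. So
$\mathcal X=\varprojlim X_J$ is the Riemann--Zariski space of $X$. It is
a spectral space of finite Krull dimension, and its local rings are
valuation rings \cite[\S\S2.2--2.3]{EHIK}.

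The spaces $\varinjlim F(X_J)$ and $\varinjlim F((X_J)_0)$ are the
global sections of sheaves on $\mathcal X$, defined on quasi-compact
opens by the same colimits. At a point with local ring $O$, their stalks
are $F(O)$ and $F(O/\sqrt{\pi O})$. These are contractible by Lemma
\ref{l:val}, since $O/\sqrt{\pi O}$ is zero or a valuation ring. Hence
\[ Q=\varinjlim_J\ F(X_J)\times_{F((X_J)_0)}F(X_0) \]
is contractible.

Let $A\subset V$ be a finitely generated $\cO(B)$-subalgebra containing
$\pi$, and $J\subset A[x]$ an ideal containing a power of $\pi$. Put
\[ Q(A,J)=F(\Bl_J\A^1_A)\times_{F((\Bl_J\A^1_A)_0)}F((\A^1_A)_0). \]
The blow-up of $JV[x]$ is the limit of the blow-ups of the $JA'[x]$ for
finitely generated $A\subset A'\subset V$, with affine transition maps.
So $Q$ is the filtered colimit of the $Q(A,J)$.

We claim that $F(A[x])\to F(V[x])$ factors through $Q(A,J)$. Take
$A\to R\to V$ and $Y\to\A^1_R$ from Theorem \ref{t:line}. Since $J\cO_Y$
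is invertible, $Y$ maps to $\Bl_J\A^1_A$. With Lemma \ref{l:adm} we get
the desired factorization
\[ F(A[x])\to Q(A,J)\to F(Y)\times_{F(Y_0)}F((\A^1_R)_0)
\simeq F(R[x])\to F(V[x]). \]

Now let $\alpha:S^n\to F(V[x])$ be any map, where $n\ge-1$ and
$S^{-1}=\emptyset$. It lifts to some $F(A[x])$. As $Q$ is contractible,
after enlarging $A$ the image of this lift in some $Q(A,J)$ extends over
the $(n+1)$-ball. By the claim, so does $\alpha$.
\end{proof}

\begin{thm}\label{t:null}
Let $B\in\Sm$. If $F$ is excisive and pointwise contractible on $\Sm/B$,
then $F(X)$ is contractible for all $X\in\Sm/B$.
\end{thm}

\begin{proof}
Suppose first that $X=B=\A^d$, and argue by induction on $d$. For $d=0$,
note that $k$ is a henselian valuation ring. For $d>0$, the presheaf
$G(T)=F(T\times\A^1)$ on $\Sm/\A^{d-1}$ is excisive. By (U), a valuation
ring $V$ is the filtered union of its smooth subalgebras, so
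$G(V)=F(V[x])$. Thus $G$ is pointwise contractible by Proposition
\ref{p:key}, and $F(\A^d)=G(\A^{d-1})$ is contractible.

In general, by Zariski descent we may assume that $X$ is \'etale over
some $\A^d$. The presheaf $T\mapsto F(T\times_{\A^d}X)$ on $\Sm/\A^d$ is
excisive. It is pointwise contractible by (U) and Lemma \ref{l:val}. So
its value $F(X)$ on $\A^d$ is contractible.
\end{proof}

\subsection{Main theorem}

For a presheaf $E$ on $\Sch$ and a henselian valuation ring
$V\supset k$, the \emph{stalk} $E(V)$ is the colimit of the $E(A)$ over
the finitely generated subalgebras $A\subset V$. Stalks are unchanged by
the cdh sheafification $E\mapsto aE$, and they detect equivalences of
cdh sheaves. Indeed, henselian valuation rings are the points of the cdh
topos \cite{GK}, which is coherent and hypercomplete \cite{EHIK}. By (U),
the stalks of $E$ depend only on its restriction to $\Sm$.

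\begin{thm}\label{t:main}
Assume {\rm(U)}, and consider presheaves with values in any
$\infty$-category with small limits. Restriction is an equivalence from
cdh sheaves on $\Sch$ to excisive presheaves on $\Sm$. Its inverse is
right Kan extension.
\end{thm}

\begin{proof}
A cdh sheaf restricts to an excisive presheaf \cite{Voe}. We must show
that a cdh sheaf is the right Kan extension of its restriction, and that
the right Kan extension of an excisive presheaf is a cdh sheaf. Both
statements can be tested by mapping in from objects of the target
category. So we may work with spaces.

Let $G$ be a cdh sheaf and $T\in\Sch$. The left Kan extension of $h_T$
from $\Sm$ to $\Sch$ maps to the presheaf represented by $T$. This map
is an equivalence on $\Sm$, hence on stalks, hence after
sheafification. Mapping it to $G$ gives $G(T)\simeq\Map(h_T,G|_{\Sm})$.

Now let $F$ be excisive, and let $G$ be the cdh sheafification of its
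right Kan extension. By the previous paragraph it suffices to show that
$F\to G|_{\Sm}$ is an equivalence. Fix $B\in\Sm$ and a point
$s\in G(B)$. For $X\in\Sm/B$, let $F_s(X)$ be the fiber of
$F(X)\to G(X)$ over the image of $s$. This presheaf is excisive, being a
limit of excisive presheaves. For a henselian valuation ring $V$ over
$B$, (U) shows that $F_s(V)$ is a fiber of the equivalence
$F(V)\to G(V)$. So $F_s$ is pointwise contractible, and $F_s(B)$ is
contractible by Theorem \ref{t:null}. As $s$ was arbitrary,
$F(B)\simeq G(B)$.
\end{proof}

\begin{cor}
Assume {\rm(U)}, and let $F$ be an excisive presheaf of spectra on $\Sm$.
\begin{enumerate}
\item Let $X_\bullet\to T$ be a cdh hypercover of $T\in\Sch$ by smooth
schemes. Then $\varprojlim F(X_\bullet)$ is independent of the
hypercover, and it equals $F(T)$ if $T$ is smooth.
\item Let $X$ be smooth and proper, and $\Delta=\bigcup\Delta_i$ an snc
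divisor on $X$. The total fiber of the cube
$I\mapsto F(\bigcap_{i\in I}\Delta_i)$ depends, up to equivalence, only
on $X\setminus\Delta$.
\item If $E$ is any presheaf of spectra on $\Sch$ restricting to $F$,
then $E(X)\to aE(X)$ is an equivalence for every smooth $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Extend $F$ to a cdh sheaf. Then (1) follows from hypercompleteness. In
(2), the total fiber is the fiber of $F(X)\to F(\Delta)$. Two
compactifications of $X\setminus\Delta$ are dominated by its closure in
their product, and we apply $F$ to the two resulting abstract blow-up
squares. In (3), the map $E\to F$ is an equivalence on stalks, so
$aE\simeq F$.
\end{proof}

\begin{rem}\label{r:nec}
The conclusion of Theorem \ref{t:main} implies that every map from the
spectrum of a henselian valuation ring to some $T\in\Sch$ factors
through a smooth scheme. To see this, consider the sieve on $T$ of maps
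that factor through a smooth scheme. Cdh sheafification does not change
the values of a representable presheaf on smooth schemes \cite{HK}. So
the sheaves associated with the sieve and with $T$ agree on $\Sm$. They
then agree on $\Sch$, and have the same stalks.
\end{rem}

\subsection{Questions}

\begin{enumerate}
\item Can the normal crossings condition be dropped from (U)? Is the
necessary condition of Remark \ref{r:nec} also sufficient?
\item The criterion of \cite{GN} does not assume Zariski descent. Does
it follow from (R1) alone?
\item For which $V$ and $J$ can the algebra $R$ in Theorem \ref{t:line}
be chosen inside $V$?
\end{enumerate}

\end{document}
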